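# Resistive Transition and Kosterlitz-Thouless Order in Diluted Josephson Junction Arrays

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the linear resistance of an unfrustrated, site-diluted array of resistively shunted junctions vanishes in the thermodynamic limit if and only if the phases have the algebraic order of the Kosterlitz-Thouless (KT) phase. The equivalence holds at every concentration and every positive temperature, so the model has no superconducting phase with another type of order. In the ordered phase, including the transition temperature itself, the ratio of voltage to current tends to zero in whichever order the limits of large size and small current are taken. At all higher temperatures the linear response is Ohmic, even where the undiluted array would superconduct.

Josephson-junction arrays allow geometrical disorder to be built into a two-dimensional $XY$ system by design. From the current-voltage ($IV$) curves of site-diluted arrays, Yun, Baek, and Choi [1] concluded that dilution well short of the percolation threshold destroys KT order [2]. They proposed that the array then superconducts through a different order, with long-range phase coherence. Simulations of the resistive dynamics supported this picture [3], whereas equilibrium simulations found a KT line ending at the threshold [4]. The rigorous results are static. The KT phase exists without dilution [5], and Dario and Garban proved that it survives on every supercritical percolation cluster [6]. Pei established the regularity of its boundary [7], and D'Alimonte and Lammers analyzed the whole disordered phase of the undiluted model [8]. These results neither show that an algebraically ordered array superconducts nor exclude superconductivity outside that phase. The link between order and resistance rests on phenomenological vortex theory [9], and we know of no proof even without dilution. In this paper, we prove that the resistive and static transitions coincide at every dilution.

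The model is the resistively shunted junction array at zero magnetic field. Each site of $\mathbb Z^2$ independently carries an island ($n_x=1$) with probability $p>0$, and $\mathbb E$ denotes the disorder average. The array occupies $\Lambda=\{1,\dots,L\}^2$. Bonds $e=(x,y)$ point rightward or upward, and $\nabla\theta_e=\theta_y-\theta_x$. Each bond has a Josephson coupling $J_e=n_xn_y$ and a unit resistor. The resistors are not diluted, since they represent the normal film of a proximity-coupled array [10]. The energy is $H=-\sum_eJ_e\cos\nabla\theta_e$, and $\beta=1/T$.

Let $\nabla^*$ be the transpose of $\nabla$, and let $\Delta=\nabla^*\nabla$. Let $h$ equal 1 on the $N=L(L-1)$ horizontal bonds and 0 on the vertical ones. Then $b=\nabla^*h$ equals $1$ on the right column and $-1$ on the left one. With a current $I$ fed through each row, Kirchhoff's law reads

$$\Delta\,d\theta=(Ib-\partial H)\,dt+\sqrt{2T}\,\nabla^*dW, \tag{1}$$

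where $\partial=(\partial/\partial\theta_x)_x$ and the $W_e$ are independent Brownian motions. Modulo global rotations this is an elliptic diffusion on a torus, so it has a unique smooth positive stationary density $\rho$. The voltage $V$ per bond is the mean rate of change of $b\cdot\theta/N$. We write $R_L(I)=V/I$, and $R_L(0)$ for its limit as $I\to0$.

The resistance obeys a variational principle of a familiar kind [11]. For a vector $z$ with zero sum, set

$$\|z\|_*^2=z\cdot\Delta^{-1}z=\min\Big\{\sum_eY_e^2:\ \nabla^*Y=z\Big\}.$$

Since $\Delta\le8$, we have $\sum_xz_x^2\le8\|z\|_*^2$. Put $Z=Ib-\partial(H+T\log\rho)$. Stationarity says that $\langle Z\cdot\Delta^{-1}\partial G\rangle_\rho=0$ for every smooth rotation-invariant $G$. Also $NV=\langle b\cdot\Delta^{-1}Z\rangle_\rho$. Thus $Z/I$ is the projection of $b$ orthogonal to all gradients, and

$$\langle\|Z\|_*^2\rangle_\rho=NI^2R_L(I),\qquad R_L(I)=\frac1N\min_G\langle\|b-\partial G\|_*^2\rangle_\rho\le1. \tag{2}$$

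As $I\to0$, $\rho$ tends uniformly to the Gibbs density, so Eq. (2) also holds at $I=0$.

Let $g(x,y)=\langle\cos(\theta_x-\theta_y)\rangle$ in the infinite-volume Gibbs state with free boundaries. Put $\bar g(z)=\mathbb E\,g(0,z)$ and $\chi(T,p)=\sum_z\bar g(z)$. Distances are taken in the maximum norm, and $c,C$ are positive constants that may depend on $T$ and $p$. We prove the following for all $T>0$.

**(i)** If $\chi(T,p)=\infty$, then $\mathbb ER_{L_j}(I_j)\to0$ for all sequences $L_j\to\infty$ and $I_j\to0$. This remains true if the $j$th array has parameters $(T_j,p_j)\to(T,p)$. The order is algebraic: for some $\eta>0$,
$$\sum_{|z|\le k}\bar g(z)\ge ck^\eta,\qquad \bar g(z)\le C|z|^{-2\eta}.$$

**(ii)** If $\chi(T,p)<\infty$, then $\bar g$ decays exponentially, and
$$\mathbb E\big[(R_L(0)+1/L)^{-1}\big]\le C\quad\text{for all }L\ge2.$$
In particular, $\mathbb ER_L(0)\ge1/C-1/L$.

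**(iii)** Case (i) occurs exactly for $T\le T_c(p)$, where $T_c(p)$ is finite. It is positive if and only if $p$ exceeds the percolation threshold $p_c$, and it tends to zero as $p\downarrow p_c$.

The proofs use four standard equilibrium inequalities, valid for all couplings in $[0,1]$. Let $B_\ell(x)$ be the box of radius $\ell$ about $x$, with $B_\ell=B_\ell(0)$. Let $\langle\cdot\rangle^\xi_B$ be the Gibbs average with the boundary phases of $B$ fixed to $\xi$, and let $q$ be a finitely supported integer vector. Define

$$m_\ell(x)=\langle\cos\theta_x\rangle^0_{B_\ell(x)},\qquad M(\ell)=\mathbb E\,m_\ell(0),\qquad M(0)=1.$$

(a) With free or zero boundary values, $\langle\cos q\cdot\theta\rangle$ is nonnegative and nondecreasing in each coupling [12]. In particular, $m_\ell$ is nonincreasing in $\ell$.

(b) A field along $\theta=0$ reduces transverse correlations [13], so $\langle\sin\theta_x\sin\theta_y\rangle_B^0\le g(x,y)/2$.

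(c) If a set $S$ separates $x$ from the boundary, then [14]
$$\langle\cos\theta_x\rangle_B^0\le\sum_{z\in S}\langle\cos(\theta_x-\theta_z)\rangle^0_B\,\langle\cos\theta_z\rangle^0_B.$$

(d) There is $\eta(T)\in(0,1]$ such that $\langle\cos q\cdot\theta\rangle^0_{B_\ell}\le C_q\ell^{-\eta}$ whenever $\sum_xq_x\ne0$ [15].

We also need the comparison of boundary conditions due to Messager, Miracle-Solé, and Pfister [16], and we derive the form that is used. Write $f(q)$ and $f'(q)$ for the averages of $\cos q\cdot\theta$ with boundary values $0$ and $\xi$. Represent independent samples of these two states as $s-t$ and $s+t$, with $s=t=\xi/2$ on the boundary. Their joint weight is $\exp(2\beta\sum J_e\cos\nabla s_e\cos\nabla t_e)$. This is a positive semidefinite kernel, so $Q(F,F')=\langle F(s)F'(t)\rangle$ is a positive semidefinite form. With $S_q=\sin q\cdot\theta$, the product formulas give

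$$2Q(S_q,S_q)=f(q)-f'(q),\qquad 2Q(S_q,S_{q+2q'})=f(q+q')f'(q')-f'(q+q')f(q').$$

Here we used that sines average to zero under zero boundary values. By the Cauchy-Schwarz inequality,

$$|f(q+q')f'(q')-f'(q+q')f(q')|^2\le2\,[f(q)-f'(q)]. \tag{3}$$

In particular $f'\le f$. Rotating $\xi$ then gives $|\langle e^{i\theta_x}\rangle^\xi_{B_\ell(x)}|\le m_\ell(x)$.

Now take sites $x_1,\dots,x_t$, and let $d_i$ be the distance from $x_i$ to the nearest other one. Choose integers $r_i$ with $r_i=0$ or $r_i<d_i/2$, and condition on the phases outside the interiors of the boxes $B_{r_i}(x_i)$. Disjoint boxes have independent disorder, so in every Gibbs state

$$\Big|\Big\langle\prod_ie^{\pm i\theta_{x_i}}\Big\rangle\Big|\le\prod_im_{r_i}(x_i),\qquad \mathbb E\prod_im_{r_i}(x_i)=\prod_iM(r_i). \tag{4}$$

By (a), this also covers the free state in $\Lambda$, where the outside couplings are zero.

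The two cases are separated by the criterion

$$96\,\ell M(\ell)\ge\kappa\quad\text{for all }\ell\ge1,\qquad\kappa=\frac2\pi e^{-12\beta}. \tag{5}$$

We show that its failure implies $\chi<\infty$ and the conclusions of (ii). We then show that its validity implies $\chi=\infty$ and the conclusions of (i).

Suppose first that Eq. (5) fails at $\ell=K$, and consider the Gibbs state in $\Lambda$. We use Wolff clusters [17]. Given $\theta$, open each bond $(x,y)$ independently with probability $1-\exp[-2\beta J_e(\cos\theta_x\cos\theta_y)_+]$. With $a_x=|\cos\theta_x|$, the joint weight of phases and bonds is

$$e^{\beta\sum J_e\sin\theta_x\sin\theta_y}\prod_{\rm closed}e^{-\beta J_ea_xa_y}\prod_{\rm open}2\sinh(\beta J_ea_xa_y)\,\mathbf 1[\cos\theta_x\cos\theta_y>0]. \tag{6}$$

Let $\mathcal C_x$ be the open cluster of $x$. Let $F_A$ be the flip $\theta\mapsto\pi-\theta$ on a set $A$. Flipping any union of clusters preserves the weight (6).

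The cluster sizes have an exponential tail. To see this, fix the bonds, the other phases, and the quadrant of $\theta_x$. The density of $\theta_x$ is then a nondecreasing function of $a_x$ times a factor between $e^{-8\beta}$ and $e^{4\beta}$. Hence the conditional mean of $a_x$ is at least $\kappa$. Applying this successively to an even number $t$ of distinct sites, and using the flip symmetry, we get

$$\Big\langle\prod_i\cos\theta_{x_i}\Big\rangle\ge\kappa^t\,P(x_1,\dots,x_t\text{ lie in one cluster}).$$

If $|\mathcal C_x|\ge(4K+1)^2t$, we can choose $x_1=x,x_2,\dots,x_t$ in $\mathcal C_x$, each at distance exactly $2K+1$ from the set of its predecessors. Such a set is encoded by a rooted plane tree, of which there are at most $4^t$, and by at most $24K$ displacements per edge. Equation (4) with $r_i=K$ gives

$$\mathbb EP\big(|\mathcal C_x|\ge(4K+1)^2t\big)\le\big(96KM(K)/\kappa\big)^t.$$

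Therefore $\mathbb EP(|\mathcal C_x|\ge s)\le Ce^{-cs}$, uniformly in $x$ and $L$. Since $\langle\cos(\theta_x-\theta_y)\rangle=2\langle\cos\theta_x\cos\theta_y\rangle\le2P(y\in\mathcal C_x)$, the function $\bar g$ decays exponentially.

To bound the resistance, we flip each cluster one site at a time, in an order that keeps the interface short [18]. Any $s$ sites of $\mathbb Z^2$ can be ordered so that at most $C\sqrt s$ bonds join any initial segment to the remaining sites. Indeed, on each side of a median column, and within $\sqrt s$ of it, there is a column containing at most $\sqrt s$ of the sites. These two columns bound a strip, and at most $s/2$ sites lie on either side of it. List the left part recursively, then the strip row by row, and then the right part recursively. The largest cut satisfies $w(s)\le\max\{w(\lfloor s/2\rfloor),C\sqrt s\}+2\sqrt s$, which proves the claim. We fix such an order for every finite set.

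The total horizontal supercurrent is

$$S=\sum_eh_eJ_e\sin\nabla\theta_e=\sum_x\lambda_x\cos\theta_x,$$

where $|\lambda_x|\le2$ and $\lambda_x$ depends only on sines of the phases. Flipping $\mathcal C_x$ reverses the $x$th term. For every smooth $G$, it follows that

$$|\langle GS\rangle|\le\sum_x\langle|G-G\circ F_{\mathcal C_x}|\rangle. \tag{7}$$

Put $\Phi_v=\int_0^{2\pi}|\partial_vG|\,d\theta_v$. Single-site conditional densities are bounded below, so $\langle\Phi_v^2\rangle\le C\langle(\partial_vG)^2\rangle$. Write $\mathcal C_x=\{v_1,\dots,v_s\}$ in the chosen order, and let $A_j=\{v_1,\dots,v_{j-1}\}$. Then

$$|G-G\circ F_{\mathcal C_x}|\le\sum_{j\le s}\Phi_{v_j}(F_{A_j}\theta).$$

Fix $x$, $s$, and $j$. Let $D$ be the set of open bonds between $A_j$ and $\mathcal C_x\setminus A_j$, and consider the map that closes $D$ and flips $A_j$. For given $D$ this map is injective, because reopening $D$ recovers the bonds and hence $A_j$. It preserves Lebesgue measure, and it lowers the weight (6) by a factor of at most $e^{2\beta|D|}$. The set $D$ consists of at most $C\sqrt s$ bonds of $B_s(x)$. Summing over its possible values gives

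$$\big\langle\mathbf 1[|\mathcal C_x|=s]\,\Phi_{v_j}(F_{A_j}\theta)^2\big\rangle\le e^{C\sqrt s\log(s+1)}\sum_{v\in B_s(x)\cap\Lambda}\langle\Phi_v^2\rangle.$$

We insert this in Eq. (7) and apply the Cauchy-Schwarz inequality, first to the thermal average and then to the sum over $x$. Absorbing powers of $s$ into the exponential, we find

$$|\langle GS\rangle|\le\mathcal A\,L\Big(\sum_x\langle(\partial_xG)^2\rangle\Big)^{1/2},\qquad \mathcal A=\sum_{s\ge1}e^{C\sqrt s\log(s+1)}\Big[L^{-2}\sum_xP(|\mathcal C_x|=s)\Big]^{1/2}. \tag{8}$$

The exponential tail and Minkowski's inequality give $\mathbb E\mathcal A^2\le C$.

Now let $G$ be the minimizer in Eq. (2) at $I=0$, and let $u_x$ be the horizontal coordinate of $x$. Then $\nabla u=h$ and $b\cdot u=N$. Integration by parts gives

$$N=\langle(b-\partial G)\cdot u\rangle+\beta\langle GS\rangle.$$

The first term is at most $NR_L(0)^{1/2}$. Moreover, $\sum_x\langle(\partial_xG)^2\rangle\le4L+16NR_L(0)$. Equation (8) thus yields $1\le C(1+\mathcal A)(R_L(0)+1/L)^{1/2}$. Squaring and averaging proves the resistance bound in (ii).

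Suppose next that Eq. (5) holds. We first determine the size of the correlations. Apply (c) in $B_{4\ell}$, with the boundary of $B_{3\ell}$ as separating set. By Eq. (4), $m_{4\ell}(0)\le\sum_{|z|=3\ell}m_\ell(0)m_\ell(z)^2$. Using (d) on one factor $m_\ell(z)$ and averaging gives $M(4\ell)\le C\ell^{1-\eta}M(\ell)^2$. Together with Eq. (5), this implies

$$M(\ell)\ge c\,\ell^{-1+\eta/2}. \tag{9}$$

Mermin's argument [19] converts this into a lower bound on $\bar g$. Let $\ell=\lfloor k/3\rfloor\ge1$, and work in $B_{2\ell}$ with zero boundary values. Let $u$ equal 1 on $B_\ell$ and fall linearly to 0 on the boundary of $B_{2\ell}$, so that $\sum(\nabla u)^2\le50$. Put $\mathcal D=u\cdot\partial$ and $F=\sum_{x\in B_\ell}\sin\theta_x$. Integration by parts gives $\langle\mathcal DF\rangle=\beta\langle F\,\mathcal DH\rangle$ and $\langle(\mathcal DH)^2\rangle=T\langle\mathcal D^2H\rangle\le50T$. By (a) and (b),

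$$\Big(\sum_{x\in B_\ell}m_k(x)\Big)^2\le\langle\mathcal DF\rangle^2\le50\beta\langle F^2\rangle\le25\beta\sum_{x,y\in B_\ell}g(x,y).$$

Averaging over the disorder, we obtain

$$\sum_{|z|\le k}\bar g(z)\ge c\,k^2M(k)^2\ge c\,k^\eta. \tag{10}$$

Hence $\chi=\infty$. The upper bound on $\bar g$ in (i) follows from Eq. (4) and (d).

Fix $\alpha\in(1-\eta/2,1)$, so that $\alpha>1/2$. By Eq. (9), $k^\alpha M(k)\to\infty$. There are therefore arbitrarily large $k$ at which this quantity exceeds all its earlier values, and we call these scales regular. At a regular scale,

$$M(\lfloor d/3\rfloor)\le C\Big(\frac k{1+d}\Big)^\alpha M(k)\qquad(0\le d\le6k). \tag{11}$$

By Eqs. (4) and (11), the terms with $|z|\le\varepsilon k$ contribute at most $C\varepsilon^{2-2\alpha}k^2M(k)^2$ to the sum in Eq. (10), provided $\varepsilon k\ge1$. We fix a small $\varepsilon$ and use the symmetry between the two axes. At large regular scales this gives

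$$\mathcal N_k:=\sum_{|z|\le k}z_1^2\,\bar g(z)\ge c\,k^4M(k)^2. \tag{12}$$

We now identify the limit of the driven steady states. Take a sequence as in (i), and view the disorder and the phases from a uniformly chosen site of $\Lambda$. By compactness, it suffices to treat a subsequence along which this law converges locally to some $\nu$. The limit is translation invariant, and its disorder is Bernoulli with parameter $p$.

For a smooth local $F$ and a site $x$ away from the contacts,

$$\langle T_j\partial_xF-F\partial_xH\rangle_\rho=\langle FZ_x\rangle_\rho.$$

By Eq. (2), the spatial average of $\langle Z_x^2\rangle_\rho$ is at most $8I_j^2$. Hence $\nu(T\partial_xF-F\partial_xH)=0$. Let $H_B$ be the energy of the bonds touching a finite set $B$. Choose $F=e^{\beta H_B}e^{iq\cdot\theta}F'$, with $q\neq0$ supported in $B$ and $F'$ independent of the phases in $B$. The identity then gives $\nu(F)=0$. Thus the conditional density of the phases in $B$ is proportional to $e^{-\beta H_B}$, and $\nu$ is a Gibbs state given the disorder.

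With $\mathcal I$ the algebra of translation-invariant events, we claim that

$$\nu[\cos(\theta_z-\theta_0)\mid\mathcal I]=\bar g(z). \tag{13}$$

Conditioning on an invariant event preserves translation invariance, the Bernoulli marginal, and the Gibbs property [20]. It is therefore enough to prove the unconditioned identity for every measure with these three properties. We adapt the uniqueness argument of Ref. [16] to the diluted lattice.

Write $\cos(\theta_x-\theta_y)=2\sin\theta_x\sin\theta_y+\cos(\theta_x+\theta_y)$. Then (a), (b), and (d) show that the two-point function with zero boundary values converges to $g$. By Eq. (3), $g$ bounds the two-point function of $\nu$ from above, given the disorder.

For the reverse inequality on bonds, note that the logarithm of the partition function in $B_\ell$ is convex in $\beta$. It changes by $O(\ell)$ when the boundary condition is changed. For $\beta'<\beta$, it follows that

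$$\langle-H\rangle^\xi_{B_\ell,\beta}\ge\langle-H\rangle^{\rm free}_{B_\ell,\beta'}-\frac{C\ell}{\beta-\beta'}.$$

Average over $\nu$, divide by the volume, and let $\ell\to\infty$. By (a), each bulk term on the right is bounded below by its value in a fixed free box about the bond. Let $\beta'\uparrow\beta$, and then enlarge that box. This shows that the mean of $J_e\cos\nabla\theta_e$ under $\nu$, summed over the two directions, is at least its mean in the free state. The two-point functions therefore agree almost surely on every bond with $J_e=1$, where they are positive.

Now average the inequality (3) over $\xi$ and let the box grow. Take $q=\delta_y-\delta_x$ and $q'=\delta_{y'}-\delta_y$, with $y,y'$ adjacent occupied sites. It shows that agreement for $(x,y)$ implies agreement for $(x,y')$. Agreement thus extends along occupied paths. If two distinct sites are not joined by such a path, one of them is vacant or lies in a finite cluster, because the infinite cluster is unique [21]. Both correlations then vanish. This proves Eq. (13).

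It remains to construct trial functions for Eq. (2). A unit flow from $x$ to $y$ is a finitely supported bond field $\gamma$ with $\nabla^*\gamma=\delta_y-\delta_x$. Call a bond field admissible if it is a finite linear combination of fields of the form

$$Y_e=\sum_x\cos(\theta_{x+z}-\theta_x)\,\gamma_{e-x},$$

with $\gamma$ a unit flow from $0$ to $z$. Such a field satisfies $\nabla^*Y=\partial G$ for $G=\sum_x\sin(\theta_{x+z}-\theta_x)$. This relation holds term by term, so we may retain only the terms supported in $\Lambda$. Doing so changes the bounded field $Y$ on $O(L)$ bonds. Equation (2) then gives

$$\limsup_j\mathbb ER_{L_j}(I_j)\le\|h-Y\|^2\qquad\text{for every admissible }Y, \tag{14}$$

where $\|\cdot\|^2$ is the mean square under $\nu$, summed over the two bonds leaving the origin. We show that admissible fields approximate $h$ in this norm.

For $z\in B_k$, choose a uniformly random $w\in B_k$. Follow lattice approximations of the segments from $0$ to $w$ and from $w$ to $z$, and let $\gamma^z$ be the mean flow. A segment from $0$ passes near a bond $e$ only if $w$ lies in a cone of angle $C/(1+|e|)$, and likewise for $z$. Hence $\gamma^z$ is supported in $B_k$ and

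$$|\gamma^z_e|\le C[\varphi(e)+\varphi(e-z)],\qquad\varphi(x)=(1+|x|)^{-1}.$$

At a regular scale $k$, define

$$Y^k_e=\mathcal N_k^{-1}\sum_x\sum_{|z|\le k}z_1\cos(\theta_{x+z}-\theta_x)\,\gamma^z_{e-x}.$$

Any unit flow from $0$ to $z$ sums to $z_1$ over horizontal bonds and to $z_2$ over vertical ones. Equation (13) and reflection symmetry therefore give $\nu[Y^k\mid\mathcal I]=h$.

These fields are uniformly bounded in norm. We estimate their second moments through nearest-neighbor distances, as is done for the critical Ising magnetization [22]. By Eqs. (4) and (11),

$$\|Y^k\|^2\le C\frac{k^2M(k)^4}{\mathcal N_k^2}\sum_{x_1,\dots,x_4\in B_{3k}}\varphi(x_1)\varphi(x_2)\prod_{i=1}^4\Big(\frac k{1+d_i}\Big)^\alpha. \tag{15}$$

Put $U(z)=[7k/(1+|z|)]^{2\alpha}$, which is at least 1 for $|z|\le6k$. Join each point to its nearest neighbor, breaking ties by a fixed order on pairs. The result is a forest in which each edge is selected at most twice. The product in Eq. (15) is thus at most the product of $U$ over the edges of one of the 16 spanning trees on four points.

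Since $2\alpha<2$, sums over $B_{3k}$ satisfy

$$\sum_yU(x-y)\le Ck^2,\qquad\sum_yU(x-y)U(y-x')\le Ck^2U(x-x').$$

The second bound holds because one of the two distances is at least $|x-x'|/2$. Summing out $x_3$ and $x_4$, leaves first, produces at most $Ck^4U(x_1-x_2)$. Since $1<2\alpha<2$, we also have $\sum_y\varphi(y)\varphi(x-y)^{2\alpha}\le C\varphi(x)^{2\alpha-1}$. The remaining sum over $x_1$ and $x_2$ is therefore at most $Ck^{2\alpha}\sum_{x\in B_{3k}}\varphi(x)^{2\alpha}\le Ck^2$. The whole sum in Eq. (15) is at most $Ck^6$, and Eq. (12) gives $\|Y^k\|\le C$.

The divergence of $Y^k$, in contrast, tends to zero. We have

$$(\nabla^*Y^k)_0=-2\mathcal N_k^{-1}\sum_{|z|\le k}z_1\cos(\theta_z-\theta_0).$$

By Eqs. (4), (11), (12), and (9), its mean square is at most

$$4\mathcal N_k^{-2}k^2\sum_{z,z'\in B_k}\bar g(z-z')\le\frac C{k^2M(k)^2}\longrightarrow0. \tag{16}$$

This allows us to smooth $Y^k$ without losing admissibility. Let $\pi^x$ be a finitely supported flow from the uniform distribution on $B_r(x)$ to $x$, chosen covariantly under translations. Replace each flow from $x$ to $y$ by the average of its translates over $B_r$, plus $\pi^y-\pi^x$. This is again a unit flow from $x$ to $y$. The resulting admissible field is

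$$\tilde Y^k_e=\frac1{|B_r|}\sum_{w\in B_r}Y^k_{e-w}+\sum_x(\nabla^*Y^k)_x\,\pi^x_e.$$

By Eq. (16), we can let $r\to\infty$ so slowly with $k$ that the second term tends to zero in norm. The first term is bounded in norm, and it changes by $O(1/r)$ under a unit translation.

A subsequence of $\tilde Y^k$ therefore converges weakly in $L^2(\nu)$ to a translation-invariant limit. Since $\nu[\tilde Y^k\mid\mathcal I]=h$ for every $k$, the limit is $h$. A linear subspace of a Hilbert space has the same weak and norm closures. Hence admissible fields approximate $h$ in norm, and Eq. (14) completes the proof of (i).

We have also shown that Eq. (5) is equivalent to $\chi=\infty$, and this determines the phase diagram. Each inequality in Eq. (5) is a closed condition on $T$, and the one with $\ell=1$ fails at high temperature. By (a), $\chi$ is nonincreasing in $T$. The ordered temperatures thus form an interval $(0,T_c(p)]$, possibly empty. For $p>p_c$, Dario and Garban proved that $\bar g(z)\ge c/|z|$ for $z\ne0$ at low temperature [6], so $T_c(p)>0$.

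Near the threshold, the Wolff bonds are dominated by independent bonds between occupied sites, open with probability $1-e^{-2\beta}$. Split each such bond into two independent halves, as in Ref. [6]. Each half is closed with probability at least $e^{-2\beta}/2$. Removing the sites whose four halves are all closed leaves independent site percolation of density at most $p(1-e^{-8\beta}/16)$. If this density is below $p_c$, the mean cluster size is finite [21], and so is $\chi$. Hence $T_c(p)=0$ for $p\le p_c$, and $T_c(p)\to0$ as $p\downarrow p_c$. This proves (iii).

These results constrain the interpretation of the zero-field data of Ref. [1]. Within the model, if the arrays with $p=0.7$ and $0.65$ have vanishing linear resistance, they lie in the algebraically ordered region that also contains the undiluted array. Their phase correlations tend to zero with distance, so they have no long-range phase coherence. The activated $IV$ curves cannot signal a separate superconducting phase of Eq. (1). We have not determined the shape of those curves at finite current, or the critical singularities at $T_c(p)$ for $p<1$. The Ohmic bound (ii) concerns linear response, and the proofs do not cover frustrated arrays.

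In summary, the resistive transition of a site-diluted junction array coincides with the onset of algebraic order at every concentration. At and below $T_c(p)$, the infinite array has $V=o(I)$. Above $T_c(p)$, its linear resistance is positive, and by (i) that resistance falls continuously to zero as the transition is approached. Superconductivity persists for all $p>p_c$, and it never occurs without algebraic order.

---

[1] Y.-J. Yun, I.-C. Baek, and M.-Y. Choi, arXiv:cond-mat/0610688.

[2] V. L. Berezinskii, Sov. Phys. JETP **32**, 493 (1971); J. M. Kosterlitz and D. J. Thouless, J. Phys. C **6**, 1181 (1973).

[3] J.-P. Lv, H. Liu, and Q.-H. Chen, arXiv:0805.2428.

[4] B. Berche *et al.*, arXiv:cond-mat/0309501; G. M. Wysin *et al.*, arXiv:cond-mat/0504145.

[5] J. Fröhlich and T. Spencer, Commun. Math. Phys. **81**, 527 (1981); D. van Engelenburg and M. Lis, *ibid.* **399**, 85 (2023). The latter also proves the dichotomy between exponential and algebraic decay for $p=1$.

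[6] P. Dario and C. Garban, arXiv:2311.16546, Theorem 1.3 and the remark following it. See also P. Dario, D. van Engelenburg, and C. Garban, arXiv:2604.24743.

[7] Y. R. Pei, arXiv:2609.14201.

[8] L. D'Alimonte and P. Lammers, arXiv:2603.28734.

[9] B. I. Halperin and D. R. Nelson, J. Low Temp. Phys. **36**, 599 (1979); V. Ambegaokar, B. I. Halperin, D. R. Nelson, and E. D. Siggia, Phys. Rev. B **21**, 1806 (1980).

[10] E. Granato and D. Domínguez, arXiv:cond-mat/9709012, likewise let the disorder affect only the Josephson couplings.

[11] H. Spohn, *Large Scale Dynamics of Interacting Particles* (Springer, 1991).

[12] J. Ginibre, Commun. Math. Phys. **16**, 310 (1970).

[13] H. Kunz, C.-E. Pfister, and P. A. Vuillermot, J. Phys. A **9**, 1673 (1976); F. Dunlop, Commun. Math. Phys. **49**, 247 (1976).

[14] E. H. Lieb, Commun. Math. Phys. **77**, 127 (1980); V. Rivasseau, *ibid.* **77**, 145 (1980). The fixed boundary is treated as a single spin.

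[15] O. A. McBryan and T. Spencer, Commun. Math. Phys. **53**, 299 (1977). By (a), the bound for unit couplings implies the bound for all smaller ones.

[16] A. Messager, S. Miracle-Solé, and C.-E. Pfister, Commun. Math. Phys. **58**, 19 (1978). See also J. Bricmont, J. R. Fontaine, and L. J. Landau, *ibid.* **56**, 281 (1977).

[17] U. Wolff, Phys. Rev. Lett. **62**, 361 (1989); R. G. Edwards and A. D. Sokal, Phys. Rev. D **38**, 2009 (1988).

[18] Cut-width bounds on relaxation times appear in N. Berger, C. Kenyon, E. Mossel, and Y. Peres, Probab. Theory Relat. Fields **131**, 311 (2005).

[19] N. D. Mermin, J. Math. Phys. **8**, 1061 (1967).

[20] Invariant events agree almost surely with tail events; see H.-O. Georgii, *Gibbs Measures and Phase Transitions* (de Gruyter, 1988), Chap. 14. The disorder marginal is preserved because the Bernoulli measure is ergodic.

[21] G. Grimmett, *Percolation*, 2nd ed. (Springer, 1999).

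[22] F. Camia, C. Garban, and C. M. Newman, Ann. Probab. **43**, 528 (2015).
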